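# Robust Learning of Optimal Multi-Item Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a seller who must design a multi-item auction from data that an adversary has altered. For unbounded values, near-optimal guarantees were known for a single item. We obtain them for any number of bidders and items under arbitrary downward-closed constraints. Our auctions are exactly dominant-strategy truthful and compete with the best randomized auction of this kind.

Suppose that an $\alpha$ fraction of the sampled valuation profiles is replaced arbitrarily. Polynomially many samples then yield a $1-O(\sqrt\alpha\log(1/\alpha))$ fraction of the optimal revenue for independent regular values, and a $1-O(\alpha\log(1/\alpha))$ fraction for independent values with monotone hazard rate (MHR). These losses do not depend on the number of bidders or items, and they are optimal up to the logarithm.

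If instead each regular marginal is known up to a Kolmogorov error and the errors sum to $A$, we lose $\tilde O(\sqrt A)$, with logarithmic dependence on the dimension and on a density bound. This rate is also optimal up to logarithms.

## 1 Introduction

A revenue-optimal auction is tailored to the distribution of the bidders' values [24]. In practice that distribution is estimated from past transactions, and a large literature asks how many samples the estimate requires [9, 10, 16, 17]. Past transactions can be misrecorded or manipulated, however. A handful of fictitious high bids is enough to push an empirically optimal price beyond the reach of every real buyer.

Guo, Jordan and Zampetakis [18] determined the cost of such errors for one item. If bidder $i$'s distribution is known to within $\alpha_i$ in Kolmogorov distance, their auction loses an $O(\sqrt{\sum_i\alpha_i})$ fraction of the revenue for regular values and an $\tilde O(\sum_i\alpha_i)$ fraction for MHR values. It runs Myerson's auction on the lowest plausible distribution, and its analysis uses the fact that higher values bring more revenue.

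Their work leaves two questions. First, what happens with many items? This is the setting in which Cai and Daskalakis [8] and Brustle, Cai and Daskalakis [6] posed the robust design problem. Optimal auctions have no known general description there, and higher values can bring *less* revenue [20]. The existing robust guarantees need bounded values and lose an amount proportional to the bound.

Second, must the loss grow with the market? If an $\alpha$ fraction of the records is corrupted, each of the $n$ marginals can be off by $\alpha$. The bounds of [18] then say nothing once $n\ge1/\alpha$.

We answer both questions. Up to a logarithm, corrupted records cost no more in an arbitrary multi-item market than they cost a seller with one item and one buyer.

### 1.1 Our results

Let $d$ be the number of independent values, so $d=nm$ for $n$ bidders and $m$ items. All results hold in every downward-closed environment. Every auction we output is exactly dominant-strategy incentive compatible (DSIC), and the benchmark is the optimal randomized DSIC auction.

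1. Given a distribution within total variation distance $\alpha$ of the truth, we lose a fraction $O(\alpha\log\frac1\alpha)$ for MHR values (Theorem 3.3) and $O(\sqrt\alpha\log\frac1\alpha)$ for regular values (Theorem 3.5). The constants are absolute.

2. We obtain the same guarantees from $\mathrm{poly}(d/\alpha)$ samples, of which an adaptive adversary replaces an $\alpha$ fraction (Theorem 4.3). Nothing is assumed beyond independence and regularity or MHR.

3. In the Kolmogorov model of [18], with total error $A$, we lose $O(\sqrt A\log^{3/2}(\kappa d/A))$ for regular values (Theorem 3.6). Here $\kappa$ bounds the densities of the logarithms of the values. Without such a bound we obtain a weaker polynomial rate (Corollary 4.4).

4. The rates in Theorems 3.3, 3.5, 3.6 and 4.3 are optimal up to the logarithmic factors (Theorems 3.4 and 3.7).

The algorithms are information-theoretic. We make no claim about running time.

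### 1.2 Related work

**Learning auctions from samples.** The single-item sample complexity is known up to logarithms [9, 10, 17]. With many items and regular values, a constant fraction of the Bayesian optimum can be learned [8, 15]. Gonczarowski and Weinberg [16] learn nearly optimal multi-item auctions for arbitrary bounded independent values. With several bidders their auctions are approximately truthful, and they ask about exact truthfulness. These works use uncorrupted samples.

**Robustness to errors in the prior.** For values in $[0,H]$ and marginal errors $\alpha$, Cai and Daskalakis [8] obtain a constant fraction of the optimum minus $\mathrm{poly}(n,m)H\alpha$. Brustle et al. [6] obtain nearly optimal, approximately Bayesian truthful auctions, with additive losses that grow with $n$, $m$ and $H$. Both use the Bayesian benchmark, which can exceed ours. Makur et al. [23] show that a DSIC auction loses at most the total variation distance times the range of its revenue. That range is unbounded in our setting. Our model of corrupted samples comes from robust statistics [13].

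**Techniques.** We take the link-function description of regularity from [18]. Tail truncation is known for one item [10] and for one buyer [2, 7, 22]. Lemma 3.1 gives a nearly linear loss with many multi-dimensional bidders, and its proof uses a stopping argument of Hoffmann-Jørgensen [21]. Counterexample 1 is a hat-guessing construction in the spirit of [1].

Our MHR analysis combines entry fees [25], prices drawn from a sample [12, 15], and a closure property from reliability theory [4]. Section 4 uses strictly truthful perturbations [14], histograms for monotone densities [3], and minimum-distance estimation [11, 26].

**Organization.** Section 2 sets up the model. Section 3 treats a seller who knows the corrupted distribution, and Section 4 a seller who has only samples. Section 5 lists what remains open. Full proofs are in the appendix.

## 2 Preliminaries

### 2.1 Auction models

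**Environment.** The coordinates $1,\dots,d$ are partitioned into nonempty blocks $I_1,\dots,I_n$, one for each bidder. A profile $v\in\mathbb R_+^d$ has coordinates $v_k$ and blocks $\mathbf v_i$. The feasible allocations form a compact, convex, downward-closed set $X\subseteq[0,1]^d$ containing every unit vector. Bidder $i$ values $x\in X$ at $\mathbf v_i\cdot\mathbf x_i$.

Taking $X$ to be the convex hull of a set system gives additive, unit-demand and constrained-additive bidders, with arbitrary downward-closed constraints across bidders. Define
$$W(v)=\max_{x\in X}v\cdot x,\qquad V_i=W(\mathbf v_i,\mathbf 0).$$
The function $W$ is nondecreasing, homogeneous and subadditive, and $\max_kv_k\le W(v)\le\sum_kv_k$.

**Mechanisms.** A mechanism consists of measurable maps $x:\mathbb R_+^d\to X$ and $p_i:\mathbb R_+^d\to\mathbb R$, which record expected allocations and payments. Write $u_i=\mathbf v_i\cdot\mathbf x_i-p_i$ and $P=\sum_ip_i$. Every mechanism in this paper satisfies, for all $i$, $v$ and $\mathbf v_i'$,
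$$u_i(v)\ge\mathbf v_i\cdot\mathbf x_i(\mathbf v_i',\mathbf v_{-i})-p_i(\mathbf v_i',\mathbf v_{-i})\quad\text{(DSIC)},\qquad u_i(v)\ge0\quad\text{(IR)}.$$
Thus $u_i$ is convex and nondecreasing in $\mathbf v_i$, with subgradient $\mathbf x_i$. Raising $p_i$ by $u_i(\mathbf 0,\mathbf v_{-i})$ preserves both conditions and makes payments nonnegative. We therefore assume $p_i\ge0$.

**Revenue objective.** Let $\mathrm{Rev}(M,D)=\mathbb E_DP$ and $\mathrm{OPT}(D)=\sup_M\mathrm{Rev}(M,D)$. The *robust revenue* at radius $r$ is
$$\mathrm{Rev}_r(M,D)=\inf\{\mathrm{Rev}(M,Q):d_{\mathrm{TV}}(Q,D)\le r\},$$
where $Q$ may be correlated.

**Corruption.** The true distribution $D^*=\prod_kD_k^*$ has independent coordinates. We use three models.

- *Total variation.* The seller knows some $\tilde D$, possibly correlated, with $d_{\mathrm{TV}}(D^*,\tilde D)\le\alpha$.
- *Kolmogorov.* She knows marginals $\tilde D_k$ whose distribution functions are uniformly within $\alpha_k$ of those of $D_k^*$. We write $A=\sum_k\alpha_k$.
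- *Samples.* An adversary inspects $N$ independent profiles from $D^*$ and replaces up to $\alpha N$ of them. The seller sees the result.

We assume that $\alpha$ and $A$ are positive and below a small absolute constant. The letter $C$ denotes absolute constants.

### 2.2 MHR and regular distributions

For a distribution on $(0,\infty)$, let $q(t)=\Pr[v\ge t]$ and $h=1/q$. The distribution is *regular* if $h$ is convex on $[0,\infty)$, and *MHR* if $\ln h$ is convex. The value $+\infty$ is allowed. These are the usual notions [18, Lemma 3.4], and MHR implies regular. A product distribution is regular or MHR if all its marginals are.

A regular distribution has density $f=h'q^2$, apart from a possible atom at the top of its support. We take $h'$ to be the right derivative, equal to $\infty$ from the top onward. Since $(h(t)-1)/t$ is nondecreasing,
$$s\,q(s)\le\frac{t\,q(t)}{1-q(t)}\qquad\text{whenever }s\ge t\text{ and }q(t)<1.\tag{1}$$

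In particular, monopoly revenues are finite. Hart and Nisan [19] show that the optimal revenue from one additive buyer with $d$ independent values is at most $C\log^2(2d)$ times the sum of the monopoly revenues. Applying this to each bidder gives $0<\mathrm{OPT}(D)<\infty$ for regular $D$.

For $\kappa\ge2$, a regular distribution is *$\kappa$-smooth* if $tf(t)\le\kappa$. An atom at the top is permitted. The exponential, equal-revenue and uniform $[0,b]$ distributions are $2$-smooth.

## 3 The Population Model

Here the seller knows the corrupted distribution exactly. We describe the auction, and then analyze it for MHR and for regular values.

### 3.1 Robust auctions in the population model

Corruption can hide an event of small probability. We therefore want a nearly optimal mechanism that earns little on *every* such event. Two black-box operations produce one.

**Capping.** The mechanism $\mathrm{Cap}_T(M)$ adds a buy-it-now price $T$. If $V_j>T$ for some $j\ne i$, bidder $i$ receives nothing and pays nothing. Otherwise she receives her favorite feasible allocation at price $T$ when $V_i-T>u_i$, and her outcome under $M$ when $V_i-T\le u_i$.

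Each bidder gets the best option from a menu that does not depend on her report, so DSIC and IR hold. The new option is used only if $V_i>T$, and then nobody else is served, so the allocation is feasible. No bidder pays more than $T$, since keeping the old outcome requires $V_i-p_i\ge u_i\ge V_i-T$.

**Lemma 3.1.** *Let $D$ be a regular product distribution, $\varepsilon\le1/12$ and $T=\mathrm{OPT}(D)/\varepsilon$. For every mechanism $M$,*
$$\mathrm{Rev}(\mathrm{Cap}_T(M),D)\ge\mathrm{Rev}(M,D)-C\varepsilon\ln(1/\varepsilon)\,\mathrm{OPT}(D).$$

Capping controls individual payments. Their sum can still concentrate on a rare event.

**Counterexample 1.** Let $X=[0,1]^n$, with one value per bidder and $q(t)=1/t$ on $[1,2^L]$, the top of the support being $2^L$. Every price in this range earns $1$, so $\mathrm{OPT}=n$. Let $\ell_i=\lfloor\log_2v_i\rfloor$. Offer bidder $i$ the price $2^{g_i}$, where $g_i=-\sum_{j\ne i}\ell_j\bmod(L+1)$. This mechanism is optimal, and for $n\ge2^L$ the cap never binds.

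On the event $\sum_j\ell_j\equiv0\pmod{L+1}$, every bidder pays $2^{\ell_i}$, which has mean $L/2+1$. As $n\to\infty$, this event has probability tending to $1/(L+1)$ and carries more than half of the revenue.

**Resampling.** The mechanism $\mathrm{Res}_{\varepsilon,D}(M)$ drops each bidder independently with probability $\varepsilon$. It replaces the dropped bids by fresh draws from $D$ and runs $M$. Dropped bidders receive nothing and pay nothing. This is a mixture of DSIC and IR mechanisms, and it destroys all coordination of the above kind.

**Lemma 3.2.** *Let $D$ be a product distribution with $0<\mathrm{OPT}(D)<\infty$, and let $\varepsilon\le1/2$. Suppose that no bidder pays more than $T=\mathrm{OPT}(D)/\varepsilon$ in $M$. Then $M'=\mathrm{Res}_{\varepsilon,D}(M)$ satisfies*
$$\mathrm{Rev}(M',R)\le\big(3\,\mathrm{KL}(R\|D)+4\big)T$$
*for every distribution $R$. Consequently, for $0<r\le1$,*
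$$\mathrm{Rev}_r(M',D)\ge(1-\varepsilon)\mathrm{Rev}(M,D)-r\big(3\ln(1/r)+4\big)T.$$

Both lemmas are proved in Appendix A. They apply to any $M$, so they can also be used with approximately optimal mechanisms.

> **Algorithm 1: Robust auction in the population model**
>
> 1. Choose any product distribution $\hat D$ in the assumed class that is consistent with the input. In the Kolmogorov model, set $\alpha=A$.
> 2. Choose $M$ with $\mathrm{Rev}(M,\hat D)\ge(1-\alpha)\mathrm{OPT}(\hat D)$. Set $\varepsilon=\sqrt\alpha$ and $T=\mathrm{OPT}(\hat D)/\varepsilon$.
> 3. Output $\hat M$, defined as follows:
>    - MHR values, total variation: $\hat M=M$.
>    - Regular values, total variation: $\hat M=\mathrm{Res}_{\varepsilon,\hat D}(\mathrm{Cap}_T(M))$.
>    - $\kappa$-smooth regular values, Kolmogorov: $\hat M=\mathrm{Cap}_T(M)$.

### 3.2 Analysis for MHR distributions

**Theorem 3.3.** *If $D^*$ is an MHR product distribution and $d_{\mathrm{TV}}(D^*,\tilde D)\le\alpha$, then Algorithm 1 achieves*
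$$\mathrm{Rev}_\alpha(\hat M,D^*)\ge\big(1-C\alpha\ln(1/\alpha)\big)\,\mathrm{OPT}(D^*).$$

*Proof sketch.* An MHR value, once halved, is stochastically dominated by the minimum of two independent copies. This implies that the optimal welfare has mean at most $6\,\mathrm{OPT}$ and an exponential tail. Payments never exceed welfare, so every mechanism is already robust. See Appendix B.1. ∎

The guarantee is stated for $\mathrm{Rev}_\alpha$. It therefore survives a further perturbation of the market when the auction is run. The rate is tight up to the logarithm, as we prove in Appendix C.

**Theorem 3.4.** *For $d=1$ there are two MHR distributions at total variation distance at most $\alpha$ such that every mechanism earns at most a $1-\alpha/16$ fraction of the optimum on one of them.*

### 3.3 Analysis for regular distributions

**Theorem 3.5.** *If $D^*$ is a regular product distribution and $d_{\mathrm{TV}}(D^*,\tilde D)\le\alpha$, then Algorithm 1 achieves*
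$$\mathrm{Rev}_\alpha(\hat M,D^*)\ge\big(1-C\sqrt\alpha\ln(1/\alpha)\big)\,\mathrm{OPT}(D^*).$$

*Proof sketch.* Capping and resampling cost $\tilde O(\varepsilon)$. After both, an event of probability $O(\alpha)$ carries an $\tilde O(\alpha/\varepsilon)$ fraction of the optimum. The choice $\varepsilon=\sqrt\alpha$ balances the two terms. See Appendix B.2. ∎

**Theorem 3.6.** *If $D^*$ is a product of $\kappa$-smooth regular distributions, then in the Kolmogorov model Algorithm 1 achieves*
$$\mathrm{Rev}(\hat M,D^*)\ge\big(1-C\sqrt A\,\ln^{3/2}(\kappa d/A)\big)\,\mathrm{OPT}(D^*).$$

*Proof sketch.* Kolmogorov distance controls expectations of monotone functions, but multi-item payments are not monotone. We split the payment into two parts. The first is a sum of terms, each monotone in one large coordinate, and it changes by about $AT$. The second has $L^2$ norm $\tilde O(\mathrm{OPT})$. Regularity converts the Kolmogorov bounds into a Hellinger bound of $\tilde O(\sqrt A)$, which controls this part. See Appendix B.3. ∎

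The following bound, proved in Appendix C, applies to both theorems because total variation dominates Kolmogorov distance. For equal Kolmogorov errors across $n$ bidders, the bound $\Omega(\sqrt A)$ is given in [18, Theorem 3.9].

**Theorem 3.7.** *For $d=1$ there are two $2$-smooth regular distributions at total variation distance at most $\alpha$ such that every mechanism earns at most a $1-\sqrt\alpha/12$ fraction of the optimum on one of them.*

## 4 Finite Samples

A regular distribution can concentrate near the top of its support at arbitrarily many scales, so we cannot simply estimate $D^*$ in total variation. Rounding the bids would remove the fine scales, but it would also break exact truthfulness. We add multiplicative noise instead.

Let $\Lambda_k=e^{-\eta U_k}$, with the $U_k$ independent and uniform on $[0,1]$. Write $\Lambda v$ for the coordinatewise product, and $D^\eta$ for its law when $v\sim D$. Given $M$, define $M^\eta$ by
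$$x^\eta(v)=\mathbb E[\Lambda\,x(\Lambda v)],\qquad p_i^\eta(v)=\mathbb E[p_i(\Lambda v)].$$
For each fixed $\Lambda$, bidder $i$ faces the problem that type $\Lambda\mathbf v_i$ faces in $M$. Hence $M^\eta$ is feasible, DSIC and IR, and
$$\mathrm{Rev}(M^\eta,D)=\mathrm{Rev}(M,D^\eta).\tag{2}$$

The difficulty lies in the other direction. A mechanism for $D$ may depend on fine structure that the noise destroys. The next lemma shows that exponentially small noise does little harm. The one after it shows that such noise is enough for learning.

**Lemma 4.1.** *Let $D$ be a regular product distribution and $\gamma\le1/2$. Suppose that the total payment in $M$ never exceeds $(d/\gamma)\mathrm{OPT}(D)$. If $\ln(1/\eta)\ge Cd^3\gamma^{-2}\ln(d/\gamma)$, then some mechanism $M'$ satisfies, for all $r\ge0$,*
$$\mathrm{Rev}_r(M',D^\eta)\ge\mathrm{Rev}_{r+2\gamma}(M,D)-\gamma\,\mathrm{OPT}(D).$$

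A *$K$-histogram* is a distribution whose logarithm has a density that is constant on each of $K$ bounded intervals and zero elsewhere.

**Lemma 4.2.** *Let $F$ be regular and $\eta,\gamma\le1/2$. Then $F^\eta$ is within total variation distance $\gamma$ of a $K$-histogram, with $K\le C\gamma^{-2}\ln(1/(\eta\gamma))$.*

Take the largest $\eta$ allowed by Lemma 4.1 for $\gamma=\alpha$. Take $K$ from Lemma 4.2 for $\gamma=\alpha/d$, so that $K=\tilde O(d^5/\alpha^4)$. Let $\mathcal H$ be the class of products of $K$-histograms. Let $\mathcal A$ consist of the sets $\{f>g\}$, for densities $f,g$ of members of $\mathcal H$, and put $\|\mu\|_{\mathcal A}=\sup_{B\in\mathcal A}|\mu(B)|$.

> **Algorithm 2: Robust empirical auction**
>
> 1. Multiply each observed profile by an independent copy of $\Lambda$. Let $\hat E$ be the resulting empirical distribution.
> 2. Choose $\hat Q\in\mathcal H$ with $\|\hat Q-\hat E\|_{\mathcal A}\le3\alpha$. If there is none, sell nothing.
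> 3. Choose $M$ that maximizes $\mathrm{Rev}_{7\alpha}(M,\hat Q)$ to within a factor $1-\alpha$.
> 4. Output $\hat M=M^\eta$.

**Theorem 4.3.** *Let $D^*$ be a regular product distribution. Suppose that Algorithm 2 receives*
$$N\ge\tilde O\big((d/\alpha)^6\big)+C\alpha^{-2}\ln(1/\delta)$$
*samples, of which at most an $\alpha$ fraction is corrupted. Its output is always DSIC and IR. With probability at least $1-\delta$,*
$$\mathrm{Rev}(\hat M,D^*)\ge\big(1-C\sqrt\alpha\ln(1/\alpha)\big)\,\mathrm{OPT}(D^*).$$
*If $D^*$ is MHR, the factor improves to $1-C\alpha\ln(1/\alpha)$.*

The algorithm needs neither the scale of the values nor advance knowledge of which case applies. We have not optimized the sample size.

More samples cannot improve these rates beyond the logarithm. Take the two distributions of Theorem 3.4 or 3.7 at distance $\alpha/100$. By coupling and Markov's inequality, the adversary can turn a sample of one into a sample of the other with probability at least $0.99$, for every $N$.

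The same lemmas remove the smoothness assumption from Theorem 3.6, at the price of a weaker rate.

**Corollary 4.4.** *In the Kolmogorov model, for every regular product distribution, the seller can obtain a $1-\tilde O(\sqrt d\,A^{1/10})$ fraction of the optimal revenue.*

The proofs for this section are in Appendix D.

## 5 Conclusions

We have determined, up to a logarithmic factor, the revenue lost to corrupted records in dominant-strategy multi-item auctions with independent regular or MHR values. The loss does not depend on the size of the market or on its downward-closed constraints.

Several questions remain. Under Kolmogorov errors we do not recover the linear rate that [18] obtains for a single MHR item, and we do not know whether Theorem 3.6 holds without $\kappa$. The optimal sample size is open. So is the existence of efficient algorithms with these guarantees.

# Appendix

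When proving a statement about a product distribution $D$, we rescale the values so that $\mathrm{OPT}(D)=1$. We write $G_i(t)=\Pr[V_i\ge t]$ and $\mathbb E[Y;E]=\mathbb E[Y\mathbf 1_E]$.

If $d_{\mathrm{TV}}(Q,D)\le r$, then $D-\min(D,Q)$ has mass at most $r$. Since $P\ge0$,
$$\mathrm{Rev}_r(M,D)\ge\mathrm{Rev}(M,D)-\sup\Big\{\int P\,d\mu:\ 0\le\mu\le D,\ \mu(\mathbb R_+^d)\le r\Big\}.\tag{3}$$

## A Proofs of Technical Lemmas

**Lemma A.1.**

(a) *In any mechanism, for any fixed bids of a set $S$ of bidders, the other bidders pay at most $1$ in total in expectation.*

(b) *For $t\ge2$ we have $\Pr[\max_kv_k\ge t]\le1/t$, $\sum_iG_i(t)\le2/t$ and $\sum_kq_k(t)\le2/t$.*

*Proof.* For (a), freezing the bids of $S$ and discarding their allocations leaves a mechanism.

For (b), offer the bidders in turn their favorite allocation at price $t$, and stop at the first sale. This gives $\Pr[\max_iV_i\ge t]\le1/t$, and $\max_kv_k\le\max_iV_i$. If a union of independent events has probability $\pi\le1/2$, their probabilities sum to at most $-\ln(1-\pi)\le2\pi$. ∎

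### A.1 Proof of Lemma 3.1

Here $T=1/\varepsilon\ge12$. Let $\hat p_i=T$ if $V_i-u_i>T$, and $\hat p_i=p_i$ otherwise. Let $E_i$ be the event that $V_j>T$ for some $j\ne i$. The revenue lost by capping is
$$\sum_i\mathbb E[p_i;E_i]+\sum_i\mathbb E[p_i-\hat p_i;E_i^c].$$
By Lemma A.1, applied with $S=\{j\}$, the first sum is at most $\sum_jG_j(T)\le2\varepsilon$.

**One bidder.** Let $b_i$ be the value of $V_i$ after the largest coordinate of $\mathbf v_i$ is set to zero, with ties broken by index. We claim that for every $\mathbf v_{-i}$,
$$\mathbb E_{\mathbf v_i}[p_i-\hat p_i]\le2\,\mathbb E[b_i;V_i>T]+2T\sum_{k\in I_i}q_k(T)^2.\tag{4}$$

Fix $k\in I_i$ and all coordinates except $t=v_k$. Let $J$ be the half-line on which $k$ is bidder $i$'s largest coordinate. On $J$, the quantity $b=b_i$ is constant and $b\ge\inf J$.

Let $w(t)$ be her utility in $M$. It is convex and nonnegative, with right derivative $w'\in[0,1]$. Put $m(t)=tw'(t)-w(t)$. On $J$ we have $p_i\le m(t)+b$. Since $t-w(t)$ is nondecreasing, the set
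$$J'=\{t\in J:t-w(t)>T\}$$
is a half-line or is empty.

On $J\setminus J'$ we have $p_i\le T+b$, so $p_i-\hat p_i\le b\,\mathbf 1\{V_i>T\}$. On $J'$ we have $V_i>T$ and $\hat p_i=T$.

Suppose that $J'$ has probability $\pi>0$, and let $\theta=\inf J'\ge T$. The only possible atom is at the top of the support, so $\pi=q_k(\theta)$. Moreover $\theta-w(\theta)\le T+b$. Indeed, either $\theta=\inf J\le b$, or $\theta-w(\theta)=T$ by continuity.

Using $dm(s)=s\,dw'(s)$ and (1),
$$\begin{aligned}
\mathbb E[m(t);J']&=\pi m(\theta)+\int_{(\theta,\infty)}s\,q_k(s)\,dw'(s)\\
&\le\pi m(\theta)+(1-w'(\theta))\frac{\theta\pi}{1-\pi}\\
&\le\pi(\theta-w(\theta))+\frac{\theta\pi^2}{1-\pi}.
\end{aligned}$$
We have $\pi\le q_k(T)\le1/6$, and (1) gives $\theta\pi\le\frac65Tq_k(T)$. The last term is therefore at most $2Tq_k(T)^2$, and
$$\mathbb E[p_i-T;J']\le2\pi b+2Tq_k(T)^2.$$
Integrating over the other coordinates and summing over $k$ proves (4).

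**Summing over bidders.** The right side of (4) is nonnegative, and $E_i$ depends only on $\mathbf v_{-i}$. It thus suffices to sum (4) over $i$. The last terms total at most $2T(2\varepsilon)^2=8\varepsilon$.

Next we show that $\Pr[b_i>3s]\le G_i(s)^2$. Suppose $b_i>3s$. Let $l$ be the first index at which the coordinates of $\mathbf v_i$ up to $l$ have value, under $W$, greater than $s$. Then the coordinates after $l$ also have value greater than $s$:

- If $v_l\le s$, or if $l$ is the largest coordinate, this follows from subadditivity.
- Otherwise the largest coordinate exceeds $s$, so it comes after $l$.

Conditioning on $l$ and using independence proves the inequality.

It follows that $\sum_i\Pr[b_i>s]\le36/s^2$ for $s\ge6$. Hence $\sum_i\mathbb E[b_i;b_i>T/2]\le144\varepsilon$.

If $b_i\le T/2$ and $V_i>T$, the largest coordinate exceeds $T/2$. By independence of the coordinates, these outcomes contribute at most
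$$\sum_i\sum_{k\in I_i}q_k(T/2)\,\mathbb E\min(V_i,T/2)\le4\varepsilon\big(2+2\ln(T/4)\big).$$
Adding the bounds proves the lemma. ∎

### A.2 Proof of Lemma 3.2

We use the variational inequality $\mathbb E_R\phi\le\mathrm{KL}(R\|D)+\ln\mathbb E_De^\phi$ [5, Chapter 4]. We also use $\ln\mathbb Ee^\phi\le2\mathbb E\phi$ for $\phi\in[0,1]$. Let $\Delta=\mathrm{KL}(R\|D)<\infty$. By IR and the cap,
$$p_i\le\min(p_i,2)+Y_i,\qquad Y_i=\min(V_i,T)\,\mathbf 1\{V_i\ge2\}.$$

**Large payments.** Lemma A.1 gives $\sum_i\mathbb E_DY_i\le2+2\ln(T/2)\le T$. The $Y_i$ are independent under $D$. Taking $\phi=\sum_iY_i/T$ yields $\mathbb E_R\sum_iY_i\le(\Delta+2)T$.

**Small payments.** For a set $S$ of bidders and $i\notin S$, define
$$\Delta_i(S)=\mathbb E_{v_S\sim R}\,\mathrm{KL}\big(R(\mathbf v_i\mid v_S)\,\big\|\,D(\mathbf v_i)\big),\qquad\pi_i(S)=\mathbb E_{v_S\sim R}\,\mathbb E_{v_{S^c}\sim D}\,p_i(v).$$
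For every $S$,
$$\sum_{i\notin S}\Delta_i(S)\le\Delta,\qquad\sum_{i\notin S}\pi_i(S)\le1.\tag{5}$$
The first inequality follows from the chain rule and the superadditivity of relative entropy with respect to a product measure. The second is Lemma A.1(a).

Suppose that the retained bidders are $S\cup\{i\}$. Condition on $v_S$ and average $\min(p_i,2)/2$ over the simulated bids. The result is a function of $\mathbf v_i$ with values in $[0,1]$. Applying the variational inequality to it shows that the expectation of $\min(p_i,2)$, with real bids from $R$, is at most $2\Delta_i(S)+2\pi_i(S)$.

Now let $S$ be the random set of retained bidders. The law of $S\setminus\{i\}$ does not depend on whether $i\in S$. So the small payments total at most
$$\frac{1-\varepsilon}{\varepsilon}\,\mathbb E_S\sum_{i\notin S}\big(2\Delta_i(S)+2\pi_i(S)\big)\le(2\Delta+2)T,$$
by (5). Together with the large payments, this proves the first claim.

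For the second, note that $\mathrm{Rev}(M',D)=(1-\varepsilon)\mathrm{Rev}(M,D)$. If $\mu\le D$ has mass $s\le r$, then $\mathrm{KL}(\mu/s\,\|\,D)\le\ln(1/s)$. The function $s(3\ln(1/s)+4)$ increases on $(0,1]$, so (3) completes the proof. ∎

### A.3 From Kolmogorov to Hellinger distance

Write $\mathrm H^2(F,G)=\int(\sqrt{dF}-\sqrt{dG})^2$. This quantity is subadditive over products.

**Lemma A.2.** *If two $\kappa$-smooth regular distribution functions satisfy $\sup|F-G|\le a\le1/4$, then $\mathrm H^2(F,G)\le Ca\ln(\kappa/a)$.*

*Proof.* Let $t_0=\inf\{t:\min(F,G)\ge a\}$ and $t_1=\inf\{t:\max(F,G)\ge1-a\}$. Each distribution has mass at most $2a$ on $[0,t_0)$ and on $(t_1,\infty)$. Their atoms at any point differ by at most $2a$. So the complement of $(t_0,t_1)$ contributes $O(a)$.

On $(t_0,t_1)$, each distribution has $a\le q\le1-a$. By convexity and smoothness,
$$a\le h(t)-1\le th'(t)\le\kappa/a^2.$$
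Hence $tf(t)\in[a^3,\kappa]$, and the nondecreasing function $h'$ grows by a factor of at most $\kappa/a^3$ on this interval. Since $f=h'q^2$, the log-ratio $\psi=\ln(f/g)$ of the two densities has both supremum norm and total variation $O(\ln(\kappa/a))$. Integration by parts gives
$$\int_{t_0}^{t_1}(\sqrt f-\sqrt g)^2\le\int_{t_0}^{t_1}\psi\,d(F-G)\le Ca\ln(\kappa/a).\qquad∎$$

## B Proofs of the Upper Bounds for the Population Model

### B.1 MHR distributions: proof of Theorem 3.3

**Proposition B.1.** *If $D$ is an MHR product distribution and $r\le1/2$, every mechanism satisfies*
$$\mathrm{Rev}_r(M,D)\ge\mathrm{Rev}(M,D)-Cr\ln(1/r)\,\mathrm{OPT}(D).$$

*Proof.* MHR gives $q_k(2t)\le q_k(t)^2$. So $v/2$ is stochastically dominated by the coordinatewise minimum of two independent copies $v',v''$ of $v$.

Consider the VCG mechanism. It has $u_i=W(v)-W(\mathbf 0,\mathbf v_{-i})$ and $W=\sum_i(u_i+p_i)$. Type $\mathbf v_i/2$ can report $\mathbf v_i$, so $u_i(\mathbf v_i/2,\mathbf v_{-i})\ge(u_i-p_i)/2$. Therefore
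$$\mathbb Eu_i\le\mathbb Ep_i+2\,\mathbb E\min\big(u_i(\mathbf v_i',\mathbf v_{-i}),\,u_i(\mathbf v_i'',\mathbf v_{-i})\big).$$

Now charge bidder $i$ the random entry fee $u_i(\mathbf v_i',\mathbf v_{-i})$, and discard her allocation if she declines. This is a mechanism. By symmetry, its expected fee from $i$ is at least half of the expected minimum above. VCG and this mechanism each earn at most $1$, so $\mathbb EW\le2+4=6$.

Homogeneity and the same domination give $\Pr[W\ge2t]\le\Pr[W\ge t]^2$. Starting from $\Pr[W\ge12]\le1/2$, we obtain $\Pr[W\ge t]\le2^{1-t/24}$ for all $t\ge0$.

Every mechanism has $P\le W$. The supremum in (3) is thus at most $\int_0^\infty\min(r,2^{1-t/24})\,dt\le Cr\ln(1/r)$. ∎

To prove the theorem, let $\rho=C\alpha\ln(1/\alpha)$ and note that $d_{\mathrm{TV}}(\hat D,D^*)\le2\alpha$. The proposition applied to $D^*$ gives $\mathrm{OPT}(\hat D)\ge(1-\rho)\mathrm{OPT}(D^*)$. Applied to $\hat D$, it gives
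$$\mathrm{Rev}_\alpha(\hat M,D^*)\ge\mathrm{Rev}_{3\alpha}(\hat M,\hat D)\ge(1-\alpha-\rho)\,\mathrm{OPT}(\hat D).\qquad∎$$

### B.2 Regular distributions: proof of Theorem 3.5

Take $\varepsilon=\sqrt\alpha$ and $T=\mathrm{OPT}(D)/\varepsilon$. Lemmas 3.1 and 3.2 show that, for every regular product $D$ and every $M$,
$$\mathrm{Rev}_{16\alpha}\big(\mathrm{Res}_{\varepsilon,D}(\mathrm{Cap}_T(M)),D\big)\ge\mathrm{Rev}(M,D)-C\sqrt\alpha\ln(1/\alpha)\,\mathrm{OPT}(D).\tag{6}$$
Apply (6) to $D^*$ and to $\hat D$, exactly as at the end of Appendix B.1. ∎

### B.3 Kolmogorov errors: proof of Theorem 3.6

Let $D,D'$ be products of $\kappa$-smooth regular distributions whose $k$th marginals are within Kolmogorov distance $2\alpha_k$. Normalize $\mathrm{OPT}(D)=1$ and let $T=A^{-1/2}$. We show that every mechanism of the form $M=\mathrm{Cap}_T(M_0)$ satisfies
$$\mathrm{Rev}(M,D')\ge\mathrm{Rev}(M,D)-C\sqrt A\ln^{3/2}(\kappa d/A).\tag{7}$$

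This suffices. Together with Lemma 3.1, the choice $(D,D')=(D^*,\hat D)$ bounds $\mathrm{OPT}(\hat D)$ below in terms of $\mathrm{OPT}(D^*)$. The choice $(D,D')=(\hat D,D^*)$ then bounds the revenue of $\hat M$.

**Splitting the payment.** For $k\in I_i$, define
$$m_k(v)=(v_kx_k-u_i)_+\,\mathbf 1\{v_k\ge2\},\qquad Y_k=\min(v_k,T)\,\mathbf 1\{v_k\ge2\}.$$
By DSIC, $m_k$ is nondecreasing in $v_k$. Since $u_i\ge0$, we have $\sum_{k\in I_i}m_k\le p_i\le T$. Hence $m_k\le Y_k$, and the remainder $P_0=P-\sum_km_k$ is nonnegative.

Let $v\wedge2$ be the coordinatewise minimum with $2$, and let $Z=\sum_kY_k-\max_kY_k$. We claim that
$$P_0\le W(v\wedge2)+Z.\tag{8}$$
Let $k$ be a largest coordinate. There are three cases.

- If $v_k<2$, then $P\le W(v)=W(v\wedge2)$.
- If some other coordinate exceeds $T$, at most one bidder is served, so $P\le T\le Z$.
- Otherwise $P_0\le P-m_k\le\sum_{l\ne k}v_lx_l\le W(v\wedge2)+Z$.

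**The remainder is small in $L^2(D)$.** Lemma A.1 gives $y:=\sum_k\mathbb EY_k\le2+2\ln(T/2)$. Pointwise, $Z^2\le\sum_{k\ne l}Y_kY_l$. Hence $\mathbb EZ^2\le y^2$.

For $s>0$, let $\Psi_s(v)=\max_{x\in X}\sum_k(v_k-s)x_k$, with maximizer $x^s$. Consider the mechanism that allocates $x^s$ and leaves bidder $i$ the utility $\Psi_s(v)-\Psi_s(\mathbf 0,\mathbf v_{-i})$. It is DSIC and IR, and it collects at least $s\|x^s\|_1$. So $\mathbb E\|x^s\|_1\le1/s$.

Since $\partial_s\Psi_s=-\|x^s\|_1$ almost everywhere, $\mathbb E[\Psi_{1/d}-\Psi_2]\le\ln(2d)$. On the event $\max_kv_k<2$, we have $\Psi_2=0$ and $W\le1+\Psi_{1/d}$. This event has probability at least $1/2$, so the conditional mean of $W$ on it is at most $2+2\ln(2d)$.

The variable $v_k\mathbf 1\{v_k<2\}$ is stochastically dominated by $v_k$ conditioned on $v_k<2$. It follows that
$$\mathbb EW(v\wedge2)\le2+2\ln(2d)+2\sum_kq_k(2)\le4+2\ln(2d).$$

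Setting one coordinate to zero lowers $W(v\wedge2)$ by at most $2$, and these decrements sum to at most $W(v\wedge2)$. The Efron–Stein inequality [5, Chapter 3] bounds the variance by the expected sum of the squared decrements. So $\mathrm{Var}\,W(v\wedge2)\le2\,\mathbb EW(v\wedge2)$. With (8), we conclude that $\|P_0\|_{L^2(D)}\le C\ln(d/A)$.

**Changing the distribution.** Let $\bar m_k(v_{-k})=\int m_k\,dD_k$, which lies in $[0,\mathbb E_DY_k]$. Put $\phi=P_0+\sum_k\bar m_k$. Then
$$\phi\ge0,\qquad\mathbb E_D\phi=\mathbb E_DP,\qquad\|\phi\|_{L^2(D)}\le C\ln(d/A).$$

The function $m_k$ is monotone in $v_k$ with values in $[0,T]$. So $\mathbb E_{D'}m_k\ge\mathbb E_{D'}\bar m_k-2\alpha_kT$, and summing gives $\mathbb E_{D'}P\ge\mathbb E_{D'}\phi-2\sqrt A$.

For densities $f,f'$ we have $f-f'\le2\sqrt f\,|\sqrt f-\sqrt{f'}|$. By Cauchy–Schwarz,
$$\mathbb E_D\phi-\mathbb E_{D'}\phi\le2\,\mathrm H(D,D')\,\|\phi\|_{L^2(D)}.$$
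Lemma A.2 and concavity give $\mathrm H^2(D,D')\le C\sum_k\alpha_k\ln(\kappa/\alpha_k)\le CA\ln(\kappa d/A)$. This proves (7). ∎

## C Proofs of the Lower Bounds

For $d=1$ and atomless distributions, every mechanism is equivalent to a lottery over posted prices [24]. Suppose that every price loses a fraction $\xi$ of the optimum on at least one of two distributions. Then every lottery loses at least $\xi/2$ on one of them.

**Proof of Theorem 3.4.** Let $s=\alpha/2$. Take exponential distributions of rate $2$, shifted to start at $1$ and at $1+s$. They are MHR and at total variation distance at most $2s$. Their optimal revenues are $1$ and $1+s$.

- A price $t\le1+s/2$ earns at most a fraction $(1+s/2)/(1+s)\le1-s/4$ on the second.
- A price $t\ge1+s/2$ earns $te^{-2(t-1)}\le e^{-s/2}\le1-s/4$ on the first. ∎

**Proof of Theorem 3.7.** Let $s=\sqrt\alpha/2$, and take
$$h_1(t)=1+t,\qquad h_2(t)=1+t+4s\,(t-1/s)_+.$$
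Both distributions are regular and $2$-smooth. Their densities agree below $1/s$, and $f_2\le(1+4s)f_1$ above it. Their total variation distance is thus at most $4s\,q_1(1/s)\le\alpha$. The optimal revenues are $1$ and $1/(1+s)$.

- A price $t\le2/s$ earns at most $2/(2+s)\le1-s/3$ on the first.
- A price $t\ge2/s$ earns at most $1/(1+2s)$ on the second, which is at most a $1-s/3$ fraction of the optimum. ∎

## D Proofs of the Sample Complexity Bounds

### D.1 Proof of Lemma 4.1

We split each marginal into a smooth bulk and a narrow cluster, separated by a gap. We then build a mechanism that is insensitive to positions within the clusters. Set
$$R=d/\gamma,\qquad\beta=c_0(\gamma/d)^2,\qquad L=\beta^{-14},$$
where $c_0$ is a small absolute constant. By assumption, $P\le R$.

**Step 1: bulk and cluster.** Let $R_k=\sup\{t:q_k(t)\ge1/R\}$. Then $h_k(R_k)\le R$ and $\Pr[v_k>R_k]\le1/R$. Also $R_k\le R$, because a posted price earns at most $1$. For $\Theta>0$, put
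$$t_k(\Theta)=\min\big(R_k,\ \inf\{t:h_k'(t)\ge\Theta\}\big).$$
Below $t_k(\Theta)$ the density is at most $\Theta$. If $t_k(\Theta)<R_k$, convexity gives $q_k(t_k(\Theta)+s)\le1/(\Theta s)$.

By pigeonhole, some $\Theta=L^j$ with $1\le j\le\lceil d/\beta\rceil$ satisfies
$$\sum_k\Pr[t_k(\Theta)\le v_k<t_k(L\Theta)]\le\beta.$$
Set $g=\beta/\Theta$ and $\tau=1/(\beta L\Theta)=\beta^{12}g$. Define the bulk $J_k$, which may be empty, and the cluster $\Gamma_k$ by
$$J_k=[0,\,t_k(\Theta)-g],\qquad\Gamma_k=[t_k(L\Theta),\,t_k(L\Theta)+\tau]\cap[0,R_k].$$
The preceding bounds give
$$\sum_k\Pr[v_k\notin J_k\cup\Gamma_k]\le\gamma+3d\beta.\tag{9}$$
The hypothesis on $\eta$ ensures that $\eta\le\tau/R$.

Let $\Gamma_k^+=[t_k(L\Theta)-\tau,\,t_k(L\Theta)+\tau]$, which is disjoint from $J_k$. Call a bid or profile *good* if each of its coordinates lies in $J_k\cup\Gamma_k^+$.

Draw $c_k$ independently from $D_k$ conditioned on $\Gamma_k$. If that event is null, take its left endpoint. We construct a mechanism for each $c$, and $M'$ will be their mixture. Let $\pi$ fix the coordinates in $J_k$ and send those in $\Gamma_k^+$ to $c_k$. It moves each coordinate by at most $2\tau$, and its range is $\mathcal Z=\prod_k(J_k\cup\{c_k\})$.

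**Step 2: smoothing.** Let $\lambda_k$ be independent and uniform on $[1-\beta,1]$. Put $\varphi_k(t)=c_k-\lambda_k(c_k-t)$. For $z\in\mathcal Z$, averaging over $\lambda$, define
$$\bar u_i(z)=\mathbb Eu_i(\varphi(z)),\qquad a(z)=\mathbb E[\lambda\,x(\varphi(z))],\qquad\bar x(z)=\mathbb E\,x(\varphi(z))\in X.$$
Then $a\le\bar x$, and $\mathbf a_i$ is a subgradient of $\bar u_i$ in $\mathbf z_i$. The corresponding price is
$$\mathbf z_i\cdot\mathbf a_i-\bar u_i=\mathbb E\Big[p_i(\varphi(z))-\sum_{k\in I_i}(1-\lambda_k)c_kx_k(\varphi(z))\Big]\ge\mathbb Ep_i(\varphi(z))-\beta R|I_i|.\tag{10}$$

Call $z_k,z_k'$ *close* if both equal $c_k$, or if both lie in $J_k$ and
$$\Big|\ln\frac{c_k-z_k}{c_k-z_k'}\Big|\le\beta^3.$$
For close points, the laws of $\varphi_k(z_k)$ and $\varphi_k(z_k')$ are within $\beta^2$ in total variation. So if all coordinates of $z,z'$ are close, the laws of $\varphi(z)$ and $\varphi(z')$ are within $d\beta^2\le\beta$.

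**Step 3: strict incentives.** Let $\ell=\ln(2R/g)$, which is at most $\beta^{-2}$. Define $s_k$ on $[0,c_k]$ by $s_k(0)=s_k'(0)=0$ and
$$s_k''(t)=\frac{\mathbf 1\{t<c_k-g/2\}}{\ell\,(c_k-t)}.$$
Then $0\le s_k'\le1$. Let
$$B_k(z_k,z_k')=s_k(z_k)-s_k(z_k')-s_k'(z_k')(z_k-z_k')\ge0.$$
We claim that if $z_k,z_k'$ are not close, then
$$B_k(z_k,z_k')\ge g\beta^6/(3\ell).\tag{11}$$

Write $b=c_k-z_k$ and $b'=c_k-z_k'$. Then $\ell B_k$ is the integral of $|b-t|/t$ over those $t\ge g/2$ that lie between $b$ and $b'$. If $b=0$, then $b'\ge g$ and the integral is at least $g/2$. Otherwise $b\ge g$, and the range contains the interval between $b$ and one of $be^{\pm\beta^3}$. That interval contributes at least $b\beta^6/3$. This proves (11).

**Step 4: the mechanism.** Every bidder may take nothing and pay nothing. If another bidder's bid is not good, this is bidder $i$'s only option.

Otherwise let $\mathbf z_{-i}=\pi(\mathbf y_{-i})$, where $y$ is the bid profile. For each $z'=(\mathbf z_i',\mathbf z_{-i})\in\mathcal Z$, offer her the allocation
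$$(1-2d\beta)\,\mathbf a_i(z')+\beta\,\big(s_k'(z_k')\big)_{k\in I_i}.$$
Price it so that type $\mathbf z_i'$ would obtain utility
$$(1-2d\beta)\,\bar u_i(z')+\beta\sum_{k\in I_i}s_k(z_k')+2d\tau.$$

She receives her best option, with ties broken against the empty one. The options vary continuously over a compact set, so a best one exists and can be chosen measurably. Her menu does not depend on her bid, so DSIC and IR hold.

Suppose that $y$ is good, and let $z=\pi(y)$. Types $\mathbf y_i$ and $\mathbf z_i$ value every option to within $2d\tau$ of each other. So option $\mathbf z_i$ gives bidder $i$ nonnegative utility, and she takes some option $\mathbf z_i'$.

Type $\mathbf z_i$ prefers option $\mathbf z_i$ to option $\mathbf z_i'$ by at least $\beta\sum_{k\in I_i}B_k(z_k,z_k')$. This quantity is therefore at most $4d\tau$. Since
$$4d\tau=4d\beta^{12}g<g\beta^7/(3\ell),$$
inequality (11) forces every coordinate of $\mathbf z_i'$ to be close to the corresponding coordinate of $\mathbf z_i$.

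By Step 2, the total allocation is then at most $(1-2d\beta)\bar x(z)+2\beta\mathbf 1$. This vector lies in $X$, because $\mathbf 1/d\in X$. If $y$ is not good, at most one bidder is served, and her allocation is at most $(1-2d\beta)\bar x(z')+\beta\mathbf 1$. So the mechanism is feasible.

Finally, raise the payments to make them nonnegative, as in Section 2.1. The terms $s_k$ contribute nonnegative prices. By (10) and Step 2, the total payment at a good $y$ is at least
$$\mathbb EP(\varphi(\pi(y)))-4d\beta R-2d^2\tau\ \ge\ \mathbb EP(\varphi(\pi(y)))-\gamma.$$

**Step 5: revenue.** Let $\mathcal K$ be the Markov kernel that sends a good $y$ to $\varphi(\pi(y))$, with $c$ and $\lambda$ random, and sends every other $y$ to $0$. Since $P(0)=0$, Step 4 shows that
$$\mathrm{Rev}(M',Q)\ge\mathrm{Rev}(M,\mathcal KQ)-\gamma\qquad\text{for every }Q.$$
Kernels do not increase total variation distance. It thus remains to prove that $d_{\mathrm{TV}}(\mathcal KD^\eta,D)\le2\gamma$.

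Consider the profiles $v\in\prod_k(J_k\cup\Gamma_k)$, on which the noise and $\mathcal K$ act independently on each coordinate. If $v_k\in\Gamma_k$, then $\Lambda_kv_k\in\Gamma_k^+$ and the output is $c_k$. This has exactly the right conditional law.

If $v_k\in J_k$, the output is $\varphi_k(\Lambda_kv_k)$. We bound the effect of each map on $D_k$ restricted to $J_k$. Translating an integrable density by $s$ changes it in $L^1$ by at most $2|s|$ times its positive variation.

- In the variable $\ln t$, the density is $th_k'(t)q_k(t)^2$. Its positive variation is at most $R\Theta$. Multiplication by $\Lambda_k$ therefore changes it by at most $2\eta R\Theta\le\beta$.
- In the variable $\ln(c_k-t)$, the density is $(c_k-t)h_k'(t)q_k(t)^2$. Its positive variation is at most
$$c_kh_k'(0)+\int_{J_k}(c_k-t)\,dh_k'(t)\le h_k(c_k)\le R.$$
The map $\varphi_k$ is a translation by at most $2\beta$, so it changes the density by at most $4\beta R$.

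Summing over $k$ and adding (9) gives $d_{\mathrm{TV}}(\mathcal KD^\eta,D)\le\gamma+4d\beta+4d\beta R\le2\gamma$. ∎

### D.2 Proof of Lemma 4.2

It suffices to achieve distance $O(\gamma)$. The function $\psi(t)=th'(t)$ is nondecreasing and satisfies $\psi\ge h-1\ge1-q$. Put
$$\Theta=1/(\eta\gamma^2),\qquad t_0=\inf\{t:F(t)\ge\gamma\},\qquad t_1=\inf\{t:\psi(t)\ge\Theta\}.$$
Both points are positive and finite. The mass below $t_0$ is at most $\gamma$.

On $(t_0,t_1)$, the density of $\ln v$ is $\psi q^2$. The two factors are monotone, with $\psi\in[\gamma,\Theta]$ and $q\in[1/(1+\Theta),1]$. So $O(\gamma^{-1}\ln\Theta)$ constant pieces approximate this density to relative error $\gamma$. The noise turns each piece into a trapezoid, which $O(1/\gamma)$ constant pieces approximate to relative $L^1$ error $\gamma$.

By convexity, the mass above $t_1(1+\eta\gamma)$ is at most $1/(\Theta\eta\gamma)=\gamma$. The remaining mass has $\ln v$ in an interval of length at most $\eta\gamma$. After adding the noise, it is within $O(\gamma)$ of a single constant piece. Sum the approximations and normalize. ∎

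### D.3 Proof of Theorem 4.3

Write $Q=(D^*)^\eta$.

**Estimation.** We first count the subsets of $N$ points that $\mathcal A$ can cut out. Two members of $\mathcal H$ divide each axis into $O(K)$ intervals. There are $(N+1)^{O(dK)}$ ways to assign the points to these intervals and to mark the intervals on which each density vanishes.

Given these choices, consider the points at which both densities are positive. There the condition $f>g$ is a linear threshold in $O(dK)$ interval indicators, which allows another $(N+1)^{O(dK)}$ patterns. So $\mathcal A$ has VC dimension $O(dK\log(dK))$.

By the Vapnik–Chervonenkis inequality [11], a class of dimension $\nu$ has uniform deviation at most $\alpha$, with probability at least $1-\delta$, once $N\ge C(\nu+\ln(1/\delta))/\alpha^2$. The stated sample size meets this condition.

Apply this to the uncorrupted noisy sample, which is drawn independently from $Q$. Corruption adds at most $\alpha$, so $\|\hat E-Q\|_{\mathcal A}\le2\alpha$.

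By Lemma 4.2, some $Q_0\in\mathcal H$ has $d_{\mathrm{TV}}(Q_0,Q)\le\alpha$. Hence Step 2 of the algorithm succeeds, and
$$d_{\mathrm{TV}}(\hat Q,Q_0)=\|\hat Q-Q_0\|_{\mathcal A}\le6\alpha.$$
It follows that $d_{\mathrm{TV}}(\hat Q,Q)\le7\alpha$.

**Revenue.** Let $\rho=C\sqrt\alpha\ln(1/\alpha)$ in the regular case and $\rho=C\alpha\ln(1/\alpha)$ in the MHR case. There is a mechanism $M_1$ whose total payment is at most $(d/\alpha)\mathrm{OPT}(D^*)$ and which satisfies
$$\mathrm{Rev}_{16\alpha}(M_1,D^*)\ge(1-\rho)\,\mathrm{OPT}(D^*).$$
In the regular case, apply (6) to a nearly optimal mechanism. In the MHR case, cap a nearly optimal mechanism using Lemma 3.1 with $\varepsilon=\alpha$, and apply Proposition B.1.

Lemma 4.1 with $\gamma=\alpha$ then gives a mechanism $M'$ with
$$\mathrm{Rev}_{14\alpha}(M',Q)\ge(1-\rho-\alpha)\,\mathrm{OPT}(D^*).$$
Let $M$ be the mechanism chosen in Step 3. By (2) and the triangle inequality,
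$$\begin{aligned}
\mathrm{Rev}(\hat M,D^*)=\mathrm{Rev}(M,Q)&\ge\mathrm{Rev}_{7\alpha}(M,\hat Q)\\
&\ge(1-\alpha)\,\mathrm{Rev}_{7\alpha}(M',\hat Q)\\
&\ge(1-\alpha)\,\mathrm{Rev}_{14\alpha}(M',Q).
\end{aligned}$$
This proves the theorem. ∎

### D.4 Proof of Corollary 4.4

Choose a regular product $\hat D$ consistent with the input. For a parameter $\alpha$, take $\eta$ and $K=\tilde O(d^5/\alpha^4)$ as in Section 4, and put $\hat Q=\hat D^\eta$.

Noise does not increase Kolmogorov distance. So the $k$th marginals of $\hat Q$ and $Q=(D^*)^\eta$ are within $2\alpha_k$ in that distance. Each is within $\alpha/d$ of a $K$-histogram in total variation. The total variation distance between the two histograms is attained on a union of $O(K)$ intervals. Therefore
$$d_{\mathrm{TV}}(\hat Q,Q)\le4\alpha+CKA.$$

Some $\alpha=\tilde O(dA^{1/5})$ makes this at most $7\alpha$. If that $\alpha$ is not below our small constant, the claim is vacuous. Otherwise run Steps 3 and 4 of Algorithm 2 and apply the revenue argument of Appendix D.3. The loss is $\tilde O(\sqrt\alpha)=\tilde O(\sqrt d\,A^{1/10})$. ∎
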